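\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{qus}[dfs]{Question}
\newtheorem{cors}[dfs]{Corollary}
\newtheorem{rems}[dfs]{Remark}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathrm{C}}

\begin{document}

\title[Stability in the Cuntz semigroup by general position]
{Stability in the Cuntz semigroup of $\C(X)$ by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Hausdorff space of covering dimension $d$, and let $a$ and $b$ be positive
elements of $\M_n(\C(X))$. We give a short, self-contained proof that $a$ is Cuntz subequivalent
to $b$ whenever $\rank a(x)+(d-1)/2\leq \rank b(x)$ for all $x \in X$. This contains Toms's
stability theorem, in which the gap is $9d$, and matches the gap obtained later by Toms and by
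Robert and Tikuisis. The proof shows that for a generic $v$ the product $bva$ has the same kernel
as $a$ at every point. It consists of a dimension count and the theorems of Baire, Tietze, and
Dini, and uses no vector bundle theory.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Cuntz comparison, which dates from 1978 (\cite{Cu}), does for positive elements what
Murray-von Neumann comparison does for projections. For positive elements $a$ and $b$ of a
$C^*$-algebra $A$, the relation $a \precsim b$ means that
\[
\| u_k b u_k^* - a \| \stackrel{k \to \infty}{\longrightarrow} 0
\]
for some sequence $(u_k)$ in $A$. In a matrix algebra this says only that $\rank a \leq \rank b$.
In $\M_n(\C(X))$ the pointwise rank inequality is still necessary, but the topology of $X$ can
prevent it from being sufficient. Toms's work on dimension growth (\cite{To1}) led to the
following problem.

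\begin{qus}\label{mainq}
If $\rank b(x)-\rank a(x)$ is everywhere at least a fixed universal multiple of $\dim(X)$, must
$a \precsim b$?
\end{qus}

\noindent
The model is a classical fact about vector bundles, quoted here only for comparison.

\begin{thms}[cf. \cite{H}, and Proposition 4.2 of \cite{P1}]\label{kstab}
Over a compact Hausdorff space of dimension $d$, a complex vector bundle embeds in any other whose
fibre dimension is everywhere larger by at least $(d-1)/2$.
\end{thms}

Toms answered Question \ref{mainq} by showing that a gap of $9d$ suffices over a compact metric
space of dimension $d$ (\cite[Theorem 3.15]{To2}). He deduced that simple unital AH algebras of
slow dimension growth have strict comparison. His proof passes to simplicial complexes,
approximates by ``well supported'' elements, and interpolates a ``trivial'' element between $a$
and $b$. He later lowered the gap to $(d-1)/2$ (\cite[Theorem 4.6]{To3}). Robert and Tikuisis
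showed that this gap even yields an embedding of Hilbert modules (\cite[Theorem 3.2]{RT}), and
theirs is the most economical earlier proof known to us. Both of these later arguments encode $a$
and $b$ by compatible families of vector bundles of different ranks, and patch together embeddings
supplied by a relative form of Theorem \ref{kstab}. (They also give relative statements and treat
recursive subhomogeneous algebras, which we do not.) A short partition of unity argument shows that
the pointwise rank inequality implies $a \precsim b \otimes 1_{d+1}$ (see \cite[Section 3]{SV}),
but that loss is multiplicative and does not answer Question \ref{mainq}.

In this paper we prove the theorem directly, with the gap $(d-1)/2$ and for all compact Hausdorff
spaces (Theorem \ref{main}). We use no form of Theorem \ref{kstab} and no homotopy theory. The
elements $a$ and $b$ are not replaced by approximants, and there is no induction over the values of
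their ranks.

The tools are old. Using Baire's theorem to meet countably many general position requirements at
once goes back to Hurewicz's proof of the embedding theorem of dimension theory
(\cite[Chapter V]{HW}). Lemma \ref{genpos} is a general position statement of a classical kind;
for matrices with one column it is the fact behind the computation of the stable rank of $\C(X)$
(\cite{Va}, \cite[Proposition 1.7]{Ri}). Lemma \ref{kernel} is standard, and the same use of
Dini's theorem occurs in \cite[Lemma 2.1]{RT}. In a related spirit, Jekel, Ryder, and White use
Baire category to obtain fibrewise injectivity and comparison of projections in bundles of
$\mathrm{II}_1$ factors, with density coming from free probability (\cite{JRW}). Our contribution
is Proposition \ref{generic}, where general position is applied to the submatrices of $bva$. This
removes the need for any patching.

Section \ref{prelim} fixes the definitions, Section \ref{stab} contains the whole proof, and
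Section \ref{ah} derives the estimate needed for AH algebras.

\section{Preliminaries}\label{prelim}

Write $\M_{s \times r}$ for the complex matrices with $s$ rows and $r$ columns, equipped with the
operator norm, and put $\M_n = \M_{n \times n}$. A matrix in $\M_{s \times r}$ is
\emph{injective} if its rank is $r$. We identify $\M_n(\C(X))$ with $\C(X,\M_n)$, and all function
spaces carry the supremum norm.

A compact Hausdorff space $X$ has \emph{covering dimension} at most $d$ if each finite open cover
has a finite open refinement in which no point belongs to more than $d+1$ sets. We need nothing
about dimension beyond this definition.

The relation $\precsim$ is transitive, and $ubu^* \precsim b$ for every $u$. The \emph{Cuntz
semigroup} $W(A)$ is obtained from the positive elements in matrices over $A$ by identifying $a$
and $b$ when $a \precsim b \precsim a$. It is ordered by $\precsim$, and its addition is the direct
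sum.

\section{A stability theorem for $W(\C(X))$}\label{stab}

\subsection{Strategy}

We look for a single $v$ such that $b(x)v(x)a(x)$ has the same kernel as $a(x)$ at every point.
By Lemma \ref{kernel}, this is enough. The requirement on $v$ follows from countably many
conditions, each asking that one fixed submatrix of $bva$ be injective over one compact set. Each
condition is open, and Lemma \ref{genpos} shows that it is dense. Baire's theorem then supplies
$v$.

\subsection{Notation and background}

Throughout this section, $X$ is a compact Hausdorff space of covering dimension $d<\infty$, and
$A = \C(X,\M_n)$. For $t \in \M_n$ and nonempty sets $I,J \subseteq \{1,\ldots,n\}$, let $t_{JI}$
be the submatrix with rows in $J$ and columns in $I$. The same notation applies pointwise to
elements of $A$. We use two elementary facts.

\begin{enumerate}
\item[(i)] If $t \in \M_n$ is positive and of rank $r \geq 1$, then $\det t_{II}>0$ for some $I$
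with $|I|=r$. Indeed, let $I$ index $r$ linearly independent columns of $t^{1/2}$. Then $t_{II}$ is
their Gram matrix.
\item[(ii)] If $p<q$, then the image of a polynomial map $\mathbb{R}^p \to \mathbb{R}^q$ has
Lebesgue measure zero. Indeed, the map is Lipschitz on each cube, so for every $N$ the image of the
cube is covered by $N^p$ balls of radius $O(1/N)$.
\end{enumerate}

\subsection{Reduction to kernels}

\begin{lms}\label{kernel}
Let $a,c \in A$ be positive, with $\ker c(x) \subseteq \ker a(x)$ for all $x \in X$. Then
$a \precsim c$.
\end{lms}

\begin{proof}
Put $u_k = a^{1/2}(c+1/k)^{-1/2}$, so that
\[
a - u_k c u_k^* = a^{1/2}(1+kc)^{-1}a^{1/2}.
\]
As $k \to \infty$, the matrices $(1+kc(x))^{-1}$ decrease to the projection onto $\ker c(x)$, and
$a(x)^{1/2}$ annihilates this projection. The continuous functions
$x \mapsto \|(a - u_k c u_k^*)(x)\|$ therefore decrease pointwise to zero. By Dini's theorem, the
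convergence is uniform.
\end{proof}

\subsection{Injective approximants}

\begin{lms}\label{genpos}
Let $r$ and $s$ be positive integers with $r+(d-1)/2 \leq s$. For every
$f \in \C(X,\M_{s \times r})$ and $\epsilon>0$, there is $g \in \C(X,\M_{s \times r})$ such that
$\|g-f\|<\epsilon$ and $g(x)$ is injective for all $x \in X$.
\end{lms}

\begin{proof}
Cover $X$ by finitely many nonempty open sets $U_i$ such that each $f(U_i)$ has diameter at most
$\epsilon/2$ and no point lies in more than $d+1$ of the $U_i$. Choose points $x_i \in U_i$ and a
partition of unity $(h_i)$ subordinate to this cover, and put
\[
\tilde{f}(x) = \sum_i h_i(x) f(x_i).
\]
Then $\|\tilde{f}-f\| \leq \epsilon/2$. Each value of $\tilde{f}$ is a convex combination of at
most $d+1$ of the matrices $f(x_i)$. Hence $\tilde{f}(X)$ lies in a finite union $L$ of real affine
subspaces of dimension at most $d$.

Let $\Sigma \subseteq \M_{s \times r}$ be the set of non-injective matrices. In such a matrix, some
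column is a linear combination of the other $r-1$. Taking those $r-1$ columns and the $r-1$
coefficients as parameters, we see that $\Sigma$ is a union of $r$ polynomial images of
$\mathbb{C}^{(s+1)(r-1)}$. The set of differences
$\Sigma - L = \{\sigma-\ell \mid \sigma \in \Sigma, \ \ell \in L\}$ is thus a finite union of
polynomial images of real vector spaces of dimension at most
\[
2(s+1)(r-1)+d \ = \ 2sr - 1 - \bigl(2(s-r)-(d-1)\bigr) \ < \ 2sr.
\]
By (ii), it has measure zero in $\M_{s \times r} \cong \mathbb{R}^{2sr}$. Choose a matrix
$z \notin \Sigma-L$ with $\|z\|<\epsilon/2$, and put $g = \tilde{f}+z$. Then $\|g-f\|<\epsilon$.
No $g(x)$ lies in $\Sigma$, since otherwise $z = g(x)-\tilde{f}(x)$ would lie in $\Sigma-L$.
\end{proof}

\subsection{Generic products}

\begin{props}\label{generic}
Let $a,b \in A$ be positive, with $\rank a(x)+(d-1)/2 \leq \rank b(x)$ for all $x \in X$. Then
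there is a dense set of $v \in A$ for which
\[
\ker (bva)(x) = \ker a(x), \ \forall x \in X.
\]
\end{props}

\begin{proof}
For each integer $m \geq 1$ and each pair of nonempty sets $I,J \subseteq \{1,\ldots,n\}$ with
$|I|+(d-1)/2 \leq |J|$, define
\begin{align*}
Y_{I,J,m} &= \{ x \in X \mid \det a_{II}(x) \cdot \det b_{JJ}(x) \geq 1/m \}, \\
G_{I,J,m} &= \{ v \in A \mid (bva)_{JI}(x) \text{ is injective for all } x \in Y_{I,J,m} \}.
\end{align*}
The set $Y_{I,J,m}$ is compact and the injective matrices form an open set, so $G_{I,J,m}$ is open
in $A$.

We claim that $G_{I,J,m}$ is dense. Let $v \in A$ and $\epsilon>0$ be given. Both $a_{II}$ and
$b_{JJ}$ are invertible on $Y_{I,J,m}$, so Tietze's theorem provides
$f \in \C(X,\M_{|J| \times |I|})$ with
\[
f = (b_{JJ})^{-1} \, (bva)_{JI} \, (a_{II})^{-1} \quad \text{on } Y_{I,J,m}.
\]
By Lemma \ref{genpos}, there is an everywhere injective $g$ with $\|g-f\|<\epsilon$. Define
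$w \in A$ by setting $w_{JI} = g-f$ and all other entries equal to zero. Then $\|w\|<\epsilon$ and
$(bwa)_{JI} = b_{JJ}(g-f)a_{II}$. On $Y_{I,J,m}$ we therefore have
\[
\bigl(b(v+w)a\bigr)_{JI} = b_{JJ} \, f \, a_{II} + b_{JJ}(g-f)a_{II} = b_{JJ} \, g \, a_{II},
\]
which is injective. Thus $v+w \in G_{I,J,m}$, and the claim holds.

By Baire's theorem, the intersection of the countably many sets $G_{I,J,m}$ is dense in $A$. Let
$v$ belong to it, and fix $x \in X$. Since $\ker a(x) \subseteq \ker (bva)(x)$, it is enough to show
that $\rank (bva)(x) \geq \rank a(x)$. We may assume that $a(x) \neq 0$, in which case
$b(x) \neq 0$ by the rank hypothesis. Use (i) to choose $I$ and $J$ with
\[
|I| = \rank a(x), \quad |J| = \rank b(x), \quad \det a_{II}(x) \cdot \det b_{JJ}(x)>0.
\]
Then $|I|+(d-1)/2 \leq |J|$, and $x \in Y_{I,J,m}$ for some $m$. The submatrix $(bva)_{JI}(x)$ is
therefore injective, whence $\rank (bva)(x) \geq |I| = \rank a(x)$.
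\end{proof}

\subsection{The main theorem}

\begin{thms}\label{main}
Let $X$ be a compact Hausdorff space of finite covering dimension $d$. If positive elements
$a,b \in \M_n(\C(X))$ satisfy
\[
\rank a(x) + \frac{d-1}{2} \leq \rank b(x), \ \forall x \in X,
\]
then $a \precsim b$. In particular, $a \precsim b$ whenever $\rank a(x)+9d \leq \rank b(x)$ for all
$x \in X$.
\end{thms}

\begin{proof}
Take $v$ as in Proposition \ref{generic}, and put $c = (bva)^*(bva)$. Then
$\ker c(x) = \ker a(x)$ for all $x$, so Lemma \ref{kernel} gives
\[
a \precsim c = (av^*b^{1/2}) \, b \, (av^*b^{1/2})^* \precsim b.
\]
The last assertion holds because $(d-1)/2 \leq 9d$ for all $d \geq 0$.
\end{proof}

\begin{rems} {\rm
The same $v$ gives the stronger conclusion of \cite{RT} for the modules at hand. The proof of Lemma
\ref{kernel} shows that $(1+kc)^{-1}a^{1/2} \to 0$, that is, $kc(1+kc)^{-1}a^{1/2} \to a^{1/2}$.
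Hence $\overline{aA} \subseteq \overline{cA} = \overline{c^{1/2}A}$. The map
$c^{1/2}y \mapsto bvay$ preserves $A$-valued inner products, so it induces an embedding of Hilbert
$A$-modules $\overline{aA} \to \overline{bA}$. }
\end{rems}

\section{Applications to AH algebras}\label{ah}

\subsection{The radius of comparison}

Let $B$ be a unital stably finite $C^*$-algebra. For a normalised $2$-quasitrace $\tau$ on $B$ and a
positive matrix $a$ over $B$, put $s_\tau(a) = \lim_{k} \tau(a^{1/k})$. The \emph{radius of
comparison} $\mathrm{rc}(B)$ of \cite{To1} is the infimum of those $\rho \geq 0$ for which
$a \precsim b$ whenever $s_\tau(a)+\rho<s_\tau(b)$ for all $\tau$. Theorem \ref{main} gives the
known upper bound for the building blocks of AH algebras.

\begin{cors}\label{rc}
Let $B = \bigoplus_{l=1}^N p_l \M_{n_l}(\C(X_l)) p_l$, where each $X_l$ is a finite-dimensional
compact Hausdorff space and each $p_l$ is a nonzero projection of constant rank. Then
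\[
\mathrm{rc}(B) \leq \max_{1 \leq l \leq N} \frac{\dim(X_l)}{2 \rank p_l}.
\]
\end{cors}

\begin{proof}
Call the right hand side $\rho$. Let $a=(a_l)$ and $b=(b_l)$ be positive elements of $\M_j(B)$ with
$s_\tau(a)+\rho<s_\tau(b)$ for all $\tau$. Taking for $\tau$ the normalised trace at a point
$x \in X_l$, we get
\[
\rank a_l(x) + \dim(X_l)/2 < \rank b_l(x).
\]
By Theorem \ref{main}, there are $u_k \in \M_{jn_l}(\C(X_l))$ with $u_k b_l u_k^* \to a_l$. This
convergence persists when $u_k$ is compressed by $p_l \otimes 1_j$. Doing so for each $l$ gives
$a \precsim b$ in $\M_j(B)$.
\end{proof}

Phillips has shown that $\mathrm{rc}(\C(X)) \geq (\dim(X)-7)/2$ (\cite{P2}), so the coefficient
$1/2$ in Theorem \ref{main} cannot be lowered.

\subsection{Strict comparison of positive elements}

An AH algebra has \emph{slow dimension growth} if it is an inductive limit of algebras as in
Corollary \ref{rc} for which the displayed maximum tends to zero. The stability theorem enters
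Section 4 of \cite{To2} only through an upper bound for the radius of comparison of these building
blocks, and Corollary \ref{rc} supplies that bound. Toms's deduction of strict comparison for
simple unital AH algebras of slow dimension growth, and the consequences he draws from it
(\cite[Corollaries 4.6--4.8]{To2}), can therefore be based on Section \ref{stab} above with no
other change.

\end{document}
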